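# Selfsimilarity of limit flows without the classification of ancient solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Choi, Haslhofer and Hershkovits proved that all limit flows of the mean curvature flow of a mean-convex surface are selfsimilar if and only if the flow has finitely many spherical singularities. Their proof rests on the classification of ancient noncollapsed flows. We give a direct proof from the classical theory of mean-convex flows. The main step is a short proof that noncompact limit flows are selfsimilar. It uses the concavity of the arrival time, the one-dimensional heat equation and one explicit barrier.

## 1. Introduction

Let $\mathcal M=\{M_t\}_{t\ge0}$ be the mean curvature flow, continued through singularities, of a smooth closed embedded hypersurface in $\mathbb R^{n+1}$, $n\ge2$. Assume that the initial hypersurface is two-convex, meaning that its two smallest principal curvatures have nonnegative sum. For surfaces in $\mathbb R^3$ this is exactly mean convexity.

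Write $\mathcal D_\lambda(x,t)=(\lambda x,\lambda^2t)$. A *limit flow* at $X\in\mathcal M$ is a nonempty limit of $\mathcal D_{\lambda_i}(\mathcal M-X_i)$, where $X_i\to X$ and $\lambda_i\to\infty$. It is a *tangent flow* if $X_i=X$ for all $i$. A singularity is *spherical* or *cylindrical* if its tangent flows are round shrinking spheres or cylinders. A flow is *selfsimilar* if it is static, selfsimilarly shrinking, or translating.

**Theorem A.** *All limit flows of $\mathcal M$ are selfsimilar if and only if $\mathcal M$ has only finitely many spherical singularities.*

For $n=2$ this is the main theorem of B. Choi, Haslhofer and Hershkovits [7, Theorem 1.3]. Its difficulty lies in the following statement.

**Theorem B.** *Every noncompact limit flow of $\mathcal M$ is a static hyperplane, a round shrinking cylinder, or a translator.*

### Previous proofs

The proof in [7] quotes the classification theorems of Brendle–Choi [5] and Angenent–Daskalopoulos–Šešum [2]. It also uses quantitative differentiation. Theorem B is part of the Brendle–Choi classification [5, 6], whose proof goes through neck asymptotics, neck improvement and rotational symmetry.

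The simplest earlier proof of Theorem B that I know is due to K. Choi and Haslhofer [8]. It combines the rigidity case of Hamilton's Harnack inequality with the fine neck theorem of [9]. That theorem is quoted in [8]. It builds on the asymptotic analysis of [5, §2], which uses the shrinker foliation of [1], a time-dependent rotation of the axis and a Merle–Zaag argument. Bamler and Lai [3] give another route, in much greater generality, through asymptotic expansions of arbitrarily high order.

Whether the two conditions in Theorem A always hold is a separate question. The recent preprint [21] concerns finiteness of the number of components of the singular set. I have not checked it and do not use it. Passing from such a finiteness result to selfsimilarity would still require Theorem B.

### What is new

The statements are known, and the contribution is the proof. It uses only the classical facts in Section 2, which the earlier proofs also use. It needs no classification theorem, neck asymptotics, rate of convergence, shrinker foliation, symmetry argument, Harnack rigidity or quantitative differentiation.

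The idea for Theorem B is as follows. Subtract from the arrival time $u$ the arrival time of its cylindrical blow-down, and normalize the difference at well-chosen large scales. A Liouville argument shows that the limit is affine. A barrier shows that the convergence is uniform *across the axis* of the cylinder. Every fixed point of space tends to the origin under the blow-down. Concavity then forces $u$ to have the same axial slope at all points, which says that the flow translates.

Several ingredients have precedents.

- Blow-downs of the concave arrival time were studied by Wang [18].
- Linearization combined with non-concentration near a singular axis goes back to Simon [15]. See Székelyhidi [17] for a version with barriers, and Sun–Wang–Xue [16] for an $L^2$ version in mean curvature flow.
- That noncompactness excludes the quadratic mode appears in [5]. That the slope of the neck is independent of the base point is central in [8, 9].
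- The implication (b)$\Rightarrow$(a) of Proposition C below follows the argument of [7].

## 2. Classical background

Besides the maximum principle and standard linear parabolic theory, we use four facts. The first two are White's structure theory [19, 20], together with Huisken's monotonicity formula. A short treatment is in Haslhofer–Kleiner [12, Theorems 1.12 and 1.14, and the refinement of 1.14 for $k$-convex flows].

**(F1) Convexity.** A limit flow $\mathcal N=\{N_t\}$ is either a static hyperplane, in which case we set $T=\infty$, or has the following form.

- There are $T\in(-\infty,\infty]$ and closed convex sets $K_t$ such that $N_t=\partial K_t$ is a smooth flow with $H>0$ for $-\infty<t<T$.
- The sets $K_t$ sweep out space: $\bigcup_tK_t=\mathbb R^{n+1}$.
- If $T<\infty$, then $K_T=\bigcap_{t<T}K_t$ has empty interior, and the flow is empty after time $T$.

In both cases the rescaled flows converge to $\mathcal N$ locally in the Hausdorff sense in spacetime, and smoothly with multiplicity one for $t<T$.

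**(F2) Shrinkers and blow-downs.** A nonflat selfsimilarly shrinking limit flow is a round sphere or a round cylinder $S^{n-1}\times\mathbb R$. In particular, every singularity is spherical or cylindrical. If $\mathcal N$ is any nonflat limit flow and $\lambda_i\to0$, then a subsequence of $\mathcal D_{\lambda_i}\mathcal N$ converges, as in (F1), to such a sphere or cylinder centred at the spacetime origin.

**(F3) Concavity.** For a nonflat flow as in (F1), the arrival time
$$u(x)=\sup\{t:x\in K_t\}$$
is concave. This is Hamilton's Harnack inequality [11]. For this formulation, which needs no curvature bound, see [4, Proposition 3.2].

**(F4) Huisken's theorem** [14]. A closed strictly convex hypersurface flows smoothly until it disappears in a spherical singularity.

The function $u$ in (F3) is concave, nowhere $-\infty$ and finite somewhere. It is therefore finite and continuous on $\mathbb R^{n+1}$. We have $K_t=\{u\ge t\}$. On the dense open set $\{u<T\}$, the function $u$ is smooth and $|Du|=1/H>0$.

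If one $K_t$ is unbounded, it contains a ray, say in the direction of a unit vector $e$. A concave function that is bounded below on a ray is nondecreasing along every parallel line. Thus
$$s\mapsto u(x+se)\quad\text{is nondecreasing for every }x.\tag{1}$$
In particular, the nonempty sets $K_t$ are either all compact or all noncompact. We call $\mathcal N$ compact or noncompact accordingly.

## 3. Proof of Theorem B

Let $\mathcal N$ be a nonflat noncompact limit flow. Choose coordinates $x=(y,z)\in\mathbb R^n\times\mathbb R$ so that (1) holds with $e=(0,1)$. Put
$$m=n-1,\qquad U(y,z)=-\frac{|y|^2}{2m},\qquad u_R(x)=R^{-2}u(Rx).$$
Here $U$ is the arrival time of the shrinking cylinder about the $z$-axis, and $u_R$ is the arrival time of $\mathcal D_{1/R}\mathcal N$.

Among the possible blow-downs in (F2), only this cylinder is compatible with (1). Hence $u_R\to U$ as $R\to\infty$, locally smoothly on $\{y\ne0\}$. Since the $u_R$ are concave, they also converge locally uniformly on all of $\mathbb R^{n+1}$.

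### Step 1. Choice of scales

Let $\mathcal A$ be the space of affine functions of $y$ alone. Let $B_R$ be the closed ball of radius $R$ about the origin, and set
$$\|f\|_R=\min_{\ell\in\mathcal A}\max_{B_R}|f-\ell|,\qquad \delta(R)=\|u_R-U\|_1=R^{-2}\|u-U\|_R .$$
The function $\delta$ is continuous and tends to $0$ as $R\to\infty$.

If $\delta\equiv0$, then $u-U\in\mathcal A$. Completing the square shows that $\mathcal N$ is a round shrinking cylinder, and we are done.

Otherwise $\delta(R)>0$ for all large $R$. For each $j\ge1$, choose $R_j$ maximizing $\delta$ on $[j,\infty)$. Write $\delta_j=\delta(R_j)$ and $u_j=u_{R_j}$, and define
$$w_j=\frac{u_j-U-\ell_j}{\delta_j},$$
where $\ell_j\in\mathcal A$ is chosen so that $|w_j|\le1$ on $B_1$. Then
$$\|w_j\|_1=1,\qquad \|w_j\|_R=R^2\,\frac{\delta(RR_j)}{\delta_j}\le R^2\quad\text{for }R\ge1.\tag{2}$$

This gives a pointwise bound. Fix $j$ and choose $a_k\in\mathcal A$ with $|w_j-a_k|\le4^k$ on $B_{2^k}$, taking $a_0=0$. The affine function $a_{i+1}-a_i$ is bounded by $5\cdot4^i$ on $B_{2^i}$, hence by $5\cdot2^{i+k}$ on $B_{2^k}$ when $i<k$. Summing over $i<k$ gives $|w_j|\le6\cdot4^k$ on $B_{2^k}$.

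Moreover, $w_j$ is concave and nondecreasing in $z$, because $U+\ell_j$ does not depend on $z$. So its one-sided $z$-derivatives at $x$ lie between $0$ and $w_j(x)-w_j(x-e)$. Therefore
$$|w_j|\le C(1+|x|^2),\qquad 0\le\partial_zw_j\le C(1+|x|^2),\tag{3}$$
with $C$ independent of $j$.

### Step 2. The limit away from the axis

The level sets $\{u_j=t\}$, $t<\sup u_j$, move by mean curvature. By restriction, we regard functions of $x$ as functions on this flow. Let $\square=\partial_t-\Delta$ be its heat operator, where $\partial_t$ is the derivative along the normal motion. The $z$-component of the inward unit normal is
$$\nu_z=\frac{\partial_zu_j}{|Du_j|}=\frac{\delta_j\,\partial_zw_j}{|Du_j|}.\tag{4}$$

The coordinate functions satisfy $\square x_i=0$. Their tangential gradients satisfy $|\nabla z|^2=1-\nu_z^2$ and $\sum_i|\nabla y_i|^2=m+\nu_z^2$. Hence, for any constant $z_0$,
$$\square (z-z_0)^2=-2(1-\nu_z^2),\qquad \square|y|^2=-2(m+\nu_z^2).\tag{5}$$
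On the flow we have $\delta_jw_j=t+|y|^2/(2m)-\ell_j(y)$. This gives the exact equation
$$\square w_j=-\frac{\nu_z^2}{m\,\delta_j}.\tag{6}$$

On compact subsets of $\{y\ne0\}$, the flows converge smoothly to the shrinking cylinder and $|Du_j|$ is bounded below. By (3) and (4), the right side of (6) is $O(\delta_j)$ on these sets, so it tends to zero.

By (3) and interior parabolic estimates, a subsequence of $w_j$ converges locally uniformly on $\{y\ne0\}$. The limit $w$ solves the heat equation on the shrinking cylinder, and it satisfies
$$|w|\le C(1+|x|^2),\qquad \partial_zw\ge0 .$$

### Step 3. The limit is affine

Write $y=\sqrt{2m|t|}\,\theta$, with $\theta\in S^m$ and $t<0$. The equation for $w$ is
$$w_t=w_{zz}+\frac1{2m|t|}\Delta_{S^m}w .$$
Let $\psi$ be a spherical harmonic of degree $k$, and put $\mu=k(k+m-1)/m$. Then
$$h(z,t)=|t|^{-\mu/2}\int_{S^m}w\,\psi\,d\theta$$
satisfies
$$h_t=h_{zz},\qquad |h|\le C(1+z^2+|t|)\,|t|^{-\mu/2}.$$
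Represent $h(\cdot,t)$ as the convolution of $h(\cdot,s)$ with the heat kernel, and differentiate the kernel $p$ times. For fixed $(z,t)$ this gives
$$\partial_z^ph(z,t)=O\big(|s|^{(2-p-\mu)/2}\big)\qquad\text{as }s\to-\infty .$$
So $\partial_z^ph\equiv0$ whenever $p+\mu>2$. There are three cases.

- If $k\ge2$, then $\mu>2$, so $h=0$.
- If $k=1$, then $\mu=1$, so $h$ is a linear combination of $1$ and $z$.
- If $k=0$, then $\mu=0$, so $h$ is a linear combination of $1$, $z$ and $z^2+2t$.

Consequently, for some $\ell,\tilde\ell\in\mathcal A$ and $\gamma\in\mathbb R$,
$$w=\ell(y)+z\,\tilde\ell(y)+\gamma\Big(z^2-\frac{|y|^2}m\Big).$$
The function $\partial_zw=\tilde\ell(y)+2\gamma z$ is affine and nonnegative, so it is a constant $c\ge0$. Thus
$$w=\ell(y)+cz.\tag{7}$$
We use (7) to define $w$ on the axis as well.

### Step 4. Convergence across the axis

We claim that $w_j\to w$ locally uniformly on all of $\mathbb R^{n+1}$.

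Fix $\Lambda>0$. By (3), there is $L>0$, independent of $j$, that bounds $|w_j|$ and $\partial_zw_j$ on $\{|y|\le1,\ |z|\le\Lambda+1\}$. Let $0<\rho\le\frac12$. Let $x_0=(y_0,z_0)$ satisfy $|y_0|<\rho^2$ and $|z_0|<\Lambda$, and put
$$Z=\{|y|\le\rho^2,\ |z-z_0|\le\rho\},\qquad S=\{|y|=\rho^2,\ z=z_0\}.$$
We will show that for every $j$,
$$\min_Sw_j-7L\rho\ \le\ w_j(x_0)\ \le\ \max_Sw_j+3L\rho.\tag{8}$$

By continuity and density, we may assume that $t_0:=u_j(x_0)<\sup u_j$. Then
$$\Omega=Z\cap\{u_j\le t_0\}$$
is a compact piece of a smooth ancient flow, and it contains $x_0$.

The maximum principle applies on $\Omega$: if $\square f\le0$ there, then $f$ attains its maximum over $\Omega$ on $\Omega\cap\partial Z$. Indeed, for $\eta>0$ we have $\square(f-\eta t)<0$, whereas at a maximum off $\partial Z$ we would have $\partial_t\ge0$ and $\Delta\le0$. Now let $\eta\to0$.

*The source term in (6).* Let $x\in\Omega$ and $t=u_j(x)$. Since $|x-x_0|\le2\rho$, concavity gives
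$$t_0-t\le Du_j(x)\cdot(x_0-x)\le2\rho\,|Du_j(x)| .$$
Put $\sigma=2L\rho\,\delta_j$. By (4), we get $\nu_z^2\le\min\{1,\sigma^2/(t_0-t)^2\}$ on $\Omega$. For $t\le t_0$ define
$$\Phi(t)=\frac1{\delta_j}\int_{-\infty}^t\min\Big\{1,\frac{\sigma^2}{(t_0-s)^2}\Big\}\,ds .$$
Then $0\le\Phi\le2\sigma/\delta_j=4L\rho$. By (6),
$$\square w_j\le0\le\square(w_j+\Phi)\qquad\text{on }\Omega .$$

*The barrier.* Let
$$Q=3L\rho^{-2}\big((z-z_0)^2-|y|^2\big).$$
Then $Q(x_0)\le0$. Also $\square Q\ge0$, by (5) and $m\ge1$.

On the ends $|z-z_0|=\rho$ of $Z$, we have $Q\ge2L$ and $|w_j|\le L$. On the side $|y|=\rho^2$, we have $Q\ge-2L\rho$ and $|w_j(y,z)-w_j(y,z_0)|\le L\rho$. Hence, on all of $\partial Z$,
$$w_j-Q\le\max_Sw_j+3L\rho,\qquad w_j+\Phi+Q\ge\min_Sw_j-3L\rho ,$$
where the second inequality is read at points of $\Omega$. The function $w_j-Q$ is a subsolution on $\Omega$, and $w_j+\Phi+Q$ is a supersolution. So both inequalities also hold at $x_0$. Since $Q(x_0)\le0$ and $\Phi\le4L\rho$, this proves (8).

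For fixed $\rho$, we have $w_j\to w$ uniformly on $\{\rho^2\le|y|\le1,\ |z|\le\Lambda\}$. So (7) and (8) give
$$\limsup_{j\to\infty}\ \sup_{|y|\le1,\ |z|<\Lambda}|w_j-w|\le7L\rho+2|D\ell|\,\rho^2 .$$
Letting $\rho\to0$ proves the claim.

### Step 5. The flow translates

By Step 4 and (2), we have $\|w\|_1=1$. So $w\notin\mathcal A$, and therefore $c>0$.

Fix any $x\in\mathbb R^{n+1}$ and $s>0$, and put $x_j=x/R_j$. When $R_j\ge s$, concavity of $u$ on the line $x+\mathbb Re$ gives
$$w_j(x_j+e)-w_j(x_j)\ \le\ \frac1{R_j\delta_j}\cdot\frac{u(x+se)-u(x)}s\ \le\ w_j(x_j)-w_j(x_j-e).$$
Since $x_j\to0$, both outer terms tend to $c$ by Step 4. Thus the difference quotient in the middle is positive, and
$$\frac{u(x+se)-u(x)}s=\lim_{j\to\infty}cR_j\delta_j=:a .$$
The number $a>0$ depends on neither $x$ nor $s$. Hence $u(x+se)=u(x)+as$ for all $x$ and $s$. Equivalently,
$$K_t=K_0+\frac ta\,e\qquad\text{for all }t.$$
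So $\mathcal N$ is a translator. $\blacksquare$

## 4. Compact limit flows and the proof of Theorem A

Call a limit flow an *ancient oval* if it is compact and is not a round shrinking sphere. A compact flow becomes extinct, so it is neither static nor translating. By (F2), the ancient ovals are therefore exactly the compact limit flows that are not selfsimilar. We do not need their uniqueness, which is proved in [2].

Spherical singularities are isolated in the singular set. Indeed, shortly before such a singularity, the nearby part of the flow is a single strictly convex component. This component has just one singularity by (F4), and the rest of the flow stays away by the avoidance principle. The singular set is closed, so every accumulation point of spherical singularities is a cylindrical singularity.

**Proposition C.** *For $X\in\mathcal M$, the following are equivalent.*

*(a) $X$ is an accumulation point of spherical singularities.*

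*(b) Some limit flow at $X$ is an ancient oval.*

*Proof of (b)$\Rightarrow$(a).* Let $\mathcal N=\lim\mathcal D_{\lambda_i}(\mathcal M-X_i)$ be an ancient oval, and fix $t<T$. The compact convex slice $N_t$ is strictly convex by the strong maximum principle. By (F1), for large $i$ the time-$t$ slice of the rescaled flow has a strictly convex component close to $N_t$.

By avoidance and (F4), this component ends in a spherical singularity, at bounded distance from the spacetime origin. So $\mathcal M$ has spherical singularities $Y_i$ such that $\mathcal D_{\lambda_i}(Y_i-X_i)$ is bounded. In particular, $Y_i\to X$.

Suppose that $Y_i=X$ for infinitely many $i$. Then $X$ is spherical, and $\mathcal N$ is a spacetime translate of a tangent flow at $X$. So $\mathcal N$ is a round shrinking sphere, a contradiction. Hence $Y_i\ne X$ for large $i$, which proves (a).

*Proof of (a)$\Rightarrow$(b).* Let $Y_i=(p_i,t_i)$ be spherical singularities converging to the cylindrical singularity $X=(p_0,t_0)$. Fix $b>\sqrt{2n}$, and set
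$$r_i=\inf\{r>0:\ M_{t_i-r^2}\cap\partial B(p_i,br)\ne\emptyset\}.$$
The tangent flow at $Y_i$ is a sphere of radius $\sqrt{2n}<b$ at time $-1$. Hence $r_i>0$.

Since $X$ is cylindrical, for each sufficiently small fixed $r$ the slice $M_{t_0-r^2}$ crosses $\partial B(p_0,br)$ transversally at regular points of the flow. This persists when $X$ is replaced by $Y_i$ with $i$ large. Hence $r_i\to0$. The infimum is attained because $\mathcal M$ is closed.

Let $\mathcal N$ be a subsequential limit of $\mathcal D_{1/r_i}(\mathcal M-Y_i)$. It is a limit flow at $X$. The spacetime origin is a singular point of each rescaled flow. So by (F1), $\mathcal N$ is nonflat, $T=0$ and $0\in K_0$. The slice $N_{-1}$ meets $\partial B(0,b)$, so $\mathcal N$ is not a round shrinking sphere.

It remains to show that $\mathcal N$ is compact. The slice $N_{-1/4}$ is connected, since it bounds a convex set that is not a slab. Because $\mathcal N$ reaches the origin at time $0$, avoidance shows that $N_{-1/4}$ has a point with $|x|\le\sqrt{2n}/2<b/2$.

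Suppose it also had a point with $|x|>b/2$, and join the two points by a path in $N_{-1/4}$. By smooth convergence along this path, $M_{t_i-r_i^2/4}$ would meet $\partial B(p_i,br_i/2)$ for large $i$. This contradicts the definition of $r_i$. So $N_{-1/4}$ is compact, and $\mathcal N$ is an ancient oval. $\blacksquare$

**Proof of Theorem A.** By Theorem B, a limit flow fails to be selfsimilar exactly when it is an ancient oval. By Proposition C, such a limit flow exists exactly when the spherical singularities have an accumulation point. The spacetime track of $\mathcal M$ is compact, so this happens exactly when there are infinitely many of them. $\blacksquare$

### The other statements of [7]

Proposition C and the paragraph before it also prove [7, Corollary 1.4]: *an ancient oval occurs as a limit flow if and only if a sequence of spherical singularities converges to a cylindrical singularity.*

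The local variant [7, Theorem 1.5] concerns an inward or outward neck singularity $X$ of the flow of an arbitrary smooth closed embedded hypersurface. It says that *some neighbourhood of $X$ contains only finitely many spherical singularities of the outer, respectively inner, flow if and only if no limit flow at $X$ is an ancient oval.*

In that setting, the outer or inner flow is the support of a unit-regular integral Brakke flow [13, Theorem B3]. By [10, Theorem 1.17], every nontrivial limit flow at $X$ is a round sphere, a round cylinder, a bowl or an ancient oval. Together with local regularity, this gives (F1) at $X$. The proof of Proposition C uses two-convexity only through (F1) at $X$ and the fact that $X$ is cylindrical. It therefore applies unchanged and proves the local variant.

For this variant we rely on [10], exactly as [7] does, and we claim no simplification of [10]. The proofs of Theorems A and B do not use it.

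## References

1. S. Angenent, P. Daskalopoulos, N. Šešum, *Unique asymptotics of ancient convex mean curvature flow solutions*, J. Differential Geom. 111 (2019).
2. S. Angenent, P. Daskalopoulos, N. Šešum, *Uniqueness of two-convex closed ancient solutions to the mean curvature flow*, Ann. of Math. 192 (2020).
3. R. Bamler, Y. Lai, *The PDE-ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.
4. T. Bourni, M. Langford, S. Lynch, *Collapsing and noncollapsing in convex ancient mean curvature flow*, J. Reine Angew. Math. 801 (2023); arXiv:2106.06339.
5. S. Brendle, K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb R^3$*, Invent. Math. 217 (2019).
6. S. Brendle, K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in higher dimensions*, Geom. Topol. 25 (2021).
7. B. Choi, R. Haslhofer, O. Hershkovits, *A note on the selfsimilarity of limit flows*, Proc. Amer. Math. Soc. 149 (2021), 1239–1245.
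8. K. Choi, R. Haslhofer, *Revisiting ancient noncollapsed flows in $\mathbb R^3$*, arXiv:2501.06542.
9. K. Choi, R. Haslhofer, O. Hershkovits, *Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness*, Acta Math. 228 (2022).
10. K. Choi, R. Haslhofer, O. Hershkovits, B. White, *Ancient asymptotically cylindrical flows and applications*, Invent. Math. 229 (2022). Theorem number as quoted in [7].
11. R. Hamilton, *Harnack estimate for the mean curvature flow*, J. Differential Geom. 41 (1995).
12. R. Haslhofer, B. Kleiner, *Mean curvature flow of mean convex hypersurfaces*, Comm. Pure Appl. Math. 70 (2017); arXiv:1304.0926.
13. O. Hershkovits, B. White, *Nonfattening of mean curvature flow at singularities of mean convex type*, Comm. Pure Appl. Math. 73 (2020).
14. G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).
15. L. Simon, *Cylindrical tangent cones and the singular set of minimal submanifolds*, J. Differential Geom. 38 (1993).
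16. A. Sun, Z. Wang, J. Xue, *Passing through nondegenerate singularities in mean curvature flows*, arXiv:2501.16678.
17. G. Székelyhidi, *Uniqueness of certain cylindrical tangent cones*, arXiv:2012.02065.
18. X.-J. Wang, *Convex solutions to the mean curvature flow*, Ann. of Math. 173 (2011).
19. B. White, *The size of the singular set in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 13 (2000).
20. B. White, *The nature of singularities in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 16 (2003).
21. *Finiteness of connected components of the singular set for mean curvature flow with cylindrical singularities*, preprint, arXiv:2612.10428.
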